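# Sasakian reduction at arbitrary momentum: existence and classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grantcharov and Ornea proved that the contact quotient of a compact Sasakian manifold by a compact group, at the regular value 0, is Sasakian. We extend this to nonzero momenta, singular levels and noncompact groups. The construction uses a positive polarization of the momentum ray. Such polarizations exist at every momentum for compact groups and for connected solvable groups. Conversely, every functorial Sasakian reduction comes from a unique positive polarization, and for some momenta of $SO_0(4,1)$ there is none. We also show that the projected metric, previously proposed for nonzero momenta, is not Sasakian in general.

## 1. Introduction

Let $N^{2n+1}$ be a Sasakian manifold with contact form $\eta$, Reeb field $\xi$ and complex structure $I$ on $D=\ker\eta$. Put
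$$\omega=d\eta,\qquad h(v)=i\,\omega(v,\bar v),\qquad \mathcal F=D^{0,1}\oplus\mathbb C\xi .$$
A Sasakian structure is a strictly pseudoconvex CR structure preserved by the Reeb flow [BG]. We use this in the following equivalent form.

**(S)** A Sasakian structure with contact form $\eta$ is an involutive subbundle $\mathcal F\subset T_{\mathbb C}N$ of rank $n+1$ such that $\xi\in\mathcal F$, $\omega|_{\mathcal F}=0$, and $h>0$ on $\mathcal F\setminus\mathbb C\xi$.

The metric is $\eta^2+\frac12\omega(\cdot,I\cdot)$. We allow $n=0$.

Let a Lie group $G$ act on $N$ preserving $\eta$ and $\mathcal F$. The moment map is $\Phi:N\to\mathfrak g^*$, $\Phi(a)=\eta(a_N)$. Write $(a\cdot\nu)(b)=-\nu([a,b])$. For $\mu\in\mathfrak g^*$ put
$$\ell=\mathbb R_{>0}\,\mu,\qquad \mathfrak k=\{a\in\ker\mu:\ a\cdot\mu\in\mathbb R\mu\}.$$
Fix a Lie subgroup $K\subset G$ that preserves $\ell$ and has Lie algebra $\mathfrak k$. The *contact quotient* is
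$$M=Z/K,\qquad Z=\Phi^{-1}(\ell).$$
For $\mu=0$ and $K=G$ it is $\Phi^{-1}(0)/G$. If $\ker\mu+\mathfrak g_\mu=\mathfrak g$ and $K$ is connected, it is Willett's quotient [W]. For contact reduction without Willett's condition, see [LRVZ].

### Previous results

* Grantcharov and Ornea [GO] proved that $M$ is Sasakian when $N$ and $G$ are compact and $\mu=0$ is a regular value. See [BG, BS, HHMM] for later treatments.
* For compact $G$, singular quotients at $\mu=0$ can be treated by applying singular Kähler reduction [HL, S] to the cone. The shifting trick [GS] makes Marsden–Weinstein quotients of Kähler manifolds by compact groups Kähler at nonzero values too.
* Contact quotients are stratified at $\mu=0$ [LW], and at $\mu\neq0$ when the coadjoint action has a suitable slice [W, Theorem 2].
* Drăgulete and Ornea [DO, Theorem 2.1] state that, under transversality and Willett's condition, $M$ is Sasakian for the projected metric; see also [D]. When $G_\mu=G$, the space $M$ is open in the zero quotient by $K$, and this is zero reduction. In general the statement fails, already for $SU(2)$ acting on the round $S^7$ (Example 1).

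To my knowledge, there has thus been no valid general Sasakian reduction theorem for these quotients at noncentral $\mu$, even for free actions of compact groups.

### New results

Let $A=\mathfrak g\oplus\mathbb R\mu$, where $\mathbb R\mu$ is viewed as the tangent space of $\ell$. For $\nu\in\ell$ define a skew form on $A$ by
$$\Omega_\nu\big((a,\alpha),(b,\beta)\big)=\alpha(b)-\beta(a)+\nu([a,b]).$$
Define the bracket of two maps $\ell\to A_{\mathbb C}$ by
$$[(a,\alpha),(b,\beta)]=(\partial_\alpha b-\partial_\beta a-[a,b],\ \partial_\alpha\beta-\partial_\beta\alpha).$$

**Definition.** A *positive polarization of $(\ell,K)$* is a smooth $K$-equivariant family of complex subspaces $L_\nu\subset A_{\mathbb C}$, $\nu\in\ell$, such that:

* **(P1)** $L_\nu$ is maximal isotropic for $\Omega_\nu$ and projects onto $\mathbb C\mu$;
* **(P2)** $i\,\Omega_\nu(u,\bar u)\ge0$ for all $u\in L_\nu$;
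* **(P3)** the sections of $L$ are closed under the bracket.

This notion does not involve $N$.

**Theorem A (reduction).** *Suppose that $K$ acts properly on $Z$, and let $L$ be a positive polarization of $(\ell,K)$.*

1. *The components of the orbit-type pieces stratify $M$. Each stratum has a Sasakian structure, determined by $L$, whose contact form and Reeb field are induced by $\eta$ and $\xi$.*
2. *If $K$ acts locally freely on $Z$, then $M$ is a Sasakian orbifold, and a manifold if the action is free. The inverse image of $\mathcal F_M$ in $T_{\mathbb C}Z$ is*
$$\mathcal F_Z=\{v\in T_{\mathbb C}Z:\ v-a_N\in\mathcal F\text{ for some }a\in\mathfrak g_{\mathbb C}\text{ with }(a,d\Phi(v))\in L\}.\tag{1}$$

Part 1 assumes no compactness, regularity or freeness. For $\mu=0$, the only polarization is $L=\mathfrak g_{\mathbb C}$. Then (1) gives the complex structure $I$ on the horizontal part of $D$, so the metric is the projected one and we recover [GO].

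In the orbit method, a *positive polarization of $\mu$* is a subalgebra $\mathfrak q\subset\mathfrak g_{\mathbb C}$ that is maximal isotropic for $\mu([\cdot,\cdot])$ and satisfies $i\mu([a,\bar a])\geq0$ for $a\in\mathfrak q$.

**Theorem B (existence).** *Let $K$ be connected or contained in $G_\mu$. If $\mu$ has a $G_\mu$-invariant positive polarization, then $(\ell,K)$ has a positive polarization. This holds in each of the following cases:*

1. *$G$ is compact and $\mu$ is arbitrary;*
2. *$G$ is connected with compact Levi subalgebra (for example, solvable) and $\mu$ is arbitrary;*
3. *$\mathfrak g$ is semisimple and $\mu$ is hyperbolic;*
4. *$G$ is arbitrary and $\mu=0$.*

The third theorem shows that the construction is the only possible one. Let $K$ be closed. Consider the category of Sasakian manifolds with a free proper $G$-action by automorphisms. Its morphisms are the equivariant maps $f$ with $f^*\eta'=\eta$, $df(\xi)=\xi'$ and $df(\mathcal F)\subset\mathcal F'$.

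A *reduction rule* assigns to every object a Sasakian structure $\mathcal F_M$ on $M$, with the reduced contact form, so that the map $M\to M'$ induced by any morphism sends $\mathcal F_M$ into $\mathcal F_{M'}$. No continuous dependence on the object is assumed.

**Theorem C (classification).** *Formula (1) is a bijection from the positive polarizations of $(\ell,K)$ to the reduction rules.*

Thus the reduction of [GO] is the unique rule at $\mu=0$. In general there may be many rules (Example 1) or none (Example 2). Theorem C concerns functorial constructions; it does not exclude other Sasakian structures on an individual quotient.

The use of polarizations is suggested by the orbit method [AK] and by the reduction of polarizations in [GS].

## 2. Preliminaries

We use the standard identities
$$[a_N,b_N]=-[a,b]_N,\qquad d\Phi(v)(a)=\omega(v,a_N),\qquad d\Phi(a_N)=a\cdot\Phi .$$
In particular, $d\Phi(\xi)=0$ and $\omega(a_N,b_N)=-\Phi([a,b])$. A superscript $\omega$ denotes the $\omega$-orthogonal space in $TN$ or $T_{\mathbb C}N$, so that $\mathcal F^\omega=\mathcal F$. For a subspace $\mathfrak s\subset\mathfrak g_{\mathbb C}$ write $\mathfrak s x=\{a_N(x):a\in\mathfrak s\}$.

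Put $d=\dim G$, $\kappa=\dim K$, $\epsilon=\dim\ell\in\{0,1\}$ and $\mathfrak n=\ker\mu$. Since
$$\Omega_\nu((a,\alpha),(b,\beta))=(\alpha-a\cdot\nu)(b)-\beta(a),\tag{2}$$
the radical of $\Omega_\nu$ is $R_\nu=\{(a,a\cdot\nu):a\in\mathfrak k\}$. Every maximal isotropic subspace contains $R_\nu$, equals its own orthogonal space, and has dimension $(d+\epsilon+\kappa)/2$.

The set $Z$ is open in the zero set of $\Phi|_{\mathfrak n}:N\to\mathfrak n^*$.

**Lemma 1.** *Let $x\in Z$. The map $a\mapsto a_N(x)$ sends $\mathfrak n$ into $D_x$, with kernel $\operatorname{Lie}(K_x)$. The kernel of $d(\Phi|_{\mathfrak n})_x$ is $(\mathfrak nx)^\omega$, and the radical of $\omega$ on this space is $\mathbb R\xi\oplus\mathfrak kx$.*

*Proof.* Let $a\in\mathfrak n$. Then $\eta(a_N(x))=0$. If $a_N(x)=0$, then $a\cdot\mu=0$, so $a\in\mathfrak k$. The kernel of the differential is given by the identities above. The radical is $\mathbb R\xi\oplus(\mathfrak nx\cap(\mathfrak nx)^\omega)$. Finally, $a_N(x)\in(\mathfrak nx)^\omega$ if and only if $a\cdot\mu$ vanishes on $\mathfrak n$, that is, $a\in\mathfrak k$. ∎

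Until the end of Section 3, suppose that $K$ acts properly and locally freely on $Z$. By Lemma 1, local freeness is equivalent to transversality of $\Phi$ to $\ell$. So $Z$ is a manifold, and $\eta$ descends to a contact form on the orbifold $M$, with Reeb field induced by $\xi$. The dimension of $M$ is
$$2m+1=2n+1-d+\epsilon-\kappa .$$

Let $v,v'\in (T_xZ)_{\mathbb C}$ and $a,a'\in\mathfrak g_{\mathbb C}$. Put $\nu=\Phi(x)$, $u=(a,d\Phi(v))$ and $u'=(a',d\Phi(v'))$. Expanding gives the basic identity
$$\omega(v,v')=\omega(v-a_N,\,v'-a'_N)+\Omega_\nu(u,u').\tag{3}$$
In particular,
$$h(v)=h(v-a_N)+i\,\Omega_\nu(u,\bar u).\tag{4}$$

**Lemma 2.** *Let $v,v'$ be complex vector fields on $Z$, and let $a,a':Z\to\mathfrak g_{\mathbb C}$ be smooth. If $v-a_N$ and $v'-a'_N$ lie in $\mathcal F$, then*
$$[v,v']-\big(v(a')-v'(a)-[a,a']\big)_N\in\mathcal F .$$
*Moreover $d\Phi([v,v'])=v(\alpha')-v'(\alpha)$, where $\alpha=d\Phi(v)$ and $\alpha'=d\Phi(v')$.*

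*Proof.* Locally, extend $t=v-a_N$ and $t'=v'-a'_N$ to sections of $\mathcal F$ on $N$, and extend $a,a'$ to functions on $N$. Expand $[t+a_N,t'+a'_N]$ in a basis of $\mathfrak g$. Since $\mathcal F$ is involutive and $G$-invariant, the result modulo $\mathcal F$ is
$$\big(t(a')-t'(a)+a_N(a')-a'_N(a)-[a,a']\big)_N .$$
This is the first claim. The second is the definition of the bracket, applied to the function $\Phi$. ∎

## 3. Proof of Theorem A(2)

**Constant rank.** For $x\in Z$ and $\nu=\Phi(x)$, consider
$$\Psi_x:\mathcal F_x\oplus L_\nu\to\mathfrak g^*_{\mathbb C},\qquad (t,(a,\alpha))\mapsto d\Phi(t+a_N)-\alpha .$$
We claim that $\Psi_x$ is onto. Let $b\in\mathfrak g_{\mathbb C}$ annihilate its image. Varying $t$ gives $b_N(x)\in\mathcal F^\omega=\mathcal F$. Varying $(a,\alpha)$ and using (2) shows that $(b,0)$ is orthogonal to $L_\nu$, so $(b,0)\in L_\nu$. By (S) and (P2),
$$0\le h(b_N(x))=-i\nu([b,\bar b])\le0 .$$
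Hence $b_N(x)\in\mathbb C\xi$, and so $b\cdot\nu=0$. The orthogonality of $(b,0)$ to $L_\nu$ now says that $\alpha(b)=0$ for all $(a,\alpha)\in L_\nu$. By (P1), $\mu(b)=0$. Thus $b\in\mathfrak k_{\mathbb C}$ and $b_N(x)=0$, and local freeness gives $b=0$.

Therefore $\ker\Psi$ is a smooth bundle on $Z$ of rank
$$n+1+\tfrac12(d+\epsilon+\kappa)-d=m+1+\kappa .$$
By definition, $\mathcal F_Z$ is its image under $\sigma(t,(a,\alpha))=t+a_N$.

**Isotropy and positivity.** By (3), $\omega$ vanishes on $\mathcal F_Z$. By (4), $h\ge0$ on $\mathcal F_Z$.

Suppose that $v=\sigma(t,(a,\alpha))$ has $h(v)=0$. Then $t\in\mathbb C\xi$, so $\alpha=a\cdot\nu$. By (2), $\beta(a)=0$ for all $(b,\beta)\in L_\nu$. Hence $\mu(a)=0$, so $a\in\mathfrak k_{\mathbb C}$ and
$$v\in\mathbb C\xi\oplus\mathfrak k_{\mathbb C}x .$$
If $v=0$, this forces $t=0$, $a=0$ and $\alpha=0$. So $\sigma$ is injective on $\ker\Psi$, and $\mathcal F_Z$ is a smooth bundle of rank $m+1+\kappa$. It contains $\xi$. It contains $\mathfrak k_{\mathbb C}x$ because $R_\nu\subset L_\nu$.

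**Involutivity.** Let $v,v'$ be sections of $\mathcal F_Z$, and lift them to $\ker\Psi$. In a local frame $u_j$ of $L$, write their $L$-components as
$$(a,\alpha)=\sum f_j\,(u_j\circ\Phi),\qquad (a',\alpha')=\sum f'_j\,(u_j\circ\Phi).$$
Put $c=v(a')-v'(a)-[a,a']$. By Lemma 2, $[v,v']-c_N\in\mathcal F$. Since $d\Phi(v)=\alpha$ and $d\Phi(v')=\alpha'$, the chain rule gives
$$(c,d\Phi[v,v'])=\sum_j(vf'_j-v'f_j)\,u_j\circ\Phi+\sum_{j,k}f_jf'_k\,[u_j,u_k]\circ\Phi .$$
This lies in $L$ by (P3), so $[v,v']\in\mathcal F_Z$.

Finally, $\mathcal F_Z$ is $K$-invariant and contains the orbit directions. It therefore descends to an involutive bundle of rank $m+1$ on $M$, or on its orbifold charts. By the above, this bundle satisfies (S). ∎

## 4. Proof of Theorem A(1)

We follow the slice and fixed-point method of [SL, LW]. Let $x\in Z$. The stabilizer $H=K_x$ is compact; let $\mathfrak h$ be its Lie algebra.

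**A slice.** Let $\Sigma$ be the image under the Riemannian exponential map of a small ball in $(\mathfrak kx)^\perp$. It is $H$-invariant, and $K\times_H\Sigma\to N$ is a local diffeomorphism.

If $\Sigma$ is small enough, then $y,ky\in\Sigma\cap Z$ implies $k\in H$. Otherwise there would be $k_j\notin H$ and such points $y_j$ with $y_j\to x$ and $k_jy_j\to x$. By properness, a subsequence of $k_j$ would converge to an element of $H$, contradicting injectivity near $[1,x]$.

So $(\Sigma\cap Z)/H$ is a neighbourhood of $[x]$ in $M$, and $K_y=H_y$ for $y\in\Sigma\cap Z$.

**Stratification.** Choose an $H$-invariant splitting $\mathfrak n=\mathfrak h\oplus\mathfrak n'$. By Lemma 1, $Y=\{\Phi|_{\mathfrak n'}=0\}$ is a submanifold near $x$, with tangent space $(\mathfrak nx)^\omega\supset\mathfrak kx$. Hence $Y$ is transverse to $\Sigma$, and $T_x(Y\cap\Sigma)$ is a complement of $\mathfrak kx$ in $(\mathfrak nx)^\omega$. By Lemma 1 again, after shrinking $\Sigma$, the form $\eta$ is an $H$-invariant contact form on $Y\cap\Sigma$. The zero set of its $H$-moment map is $Z\cap\Sigma$.

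Thus $M$ is locally the zero quotient of a contact manifold by the compact group $H$. The components of the $H$-orbit types and of the $K$-orbit types agree there. Indeed, nearby stabilizers are conjugate to subgroups of a given one, and a compact Lie group is not isomorphic to a proper closed subgroup of itself.

Lerman and Willett [LW] prove that the zero quotient of a proper action preserving a contact form is stratified by the components of its orbit-type pieces. Being a stratification is a local property, so it holds for $M$.

**The strata are Sasakian.** By the slice description, $Z_H=\{y\in Z:K_y=H\}$ is open in $Z\cap N^H$. The piece of $M$ of type $(H)$ is $Z_H/K'$, where $K'=N_K(H)/H$ acts freely and properly.

The components of $N^H$ are Sasakian submanifolds, since their tangent spaces are $\mathbb R\xi\oplus D^H$. The group $G'=N_G(H)/H$ acts on $N^H$. Because $H$ is compact, $G'$ and $K'$ have Lie algebras $\mathfrak g^H/\mathfrak h^H$ and $\mathfrak k^H/\mathfrak h^H$.

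By averaging, $(\mathfrak g')^*$ is the space of $H$-invariant functionals on $\mathfrak g$ that vanish on $\mathfrak h$. This space contains $\Phi(N^H)$, and hence $\ell$. The moment map of $G'$ is $\Phi|_{N^H}$. For $a\in\mathfrak g^H$, the functional $a\cdot\mu$ also lies in $(\mathfrak g')^*$. So the subalgebra attached to $(G',\mu)$ in Section 1 is exactly $\mathfrak k^H/\mathfrak h^H$.

The group $H$ preserves $\Omega_\nu$ and $L_\nu$, and $A^H$ is $\Omega_\nu$-orthogonal to its invariant complement. Hence $L_\nu^H$ is maximal isotropic in $A^H_{\mathbb C}$. By averaging, it depends smoothly on $\nu$ and projects onto $\mathbb C\mu$. It inherits (P2) and (P3).

The subspace $\mathfrak h^H$ is central in $\mathfrak g^H$ and lies in the radical of $\Omega_\nu$. Therefore $L^H/\mathfrak h^H_{\mathbb C}$ is a positive polarization of $(\ell,K')$. The argument of Section 3 is local, so it applies on $Z_H$ and makes $Z_H/K'$ Sasakian. ∎

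## 5. Proof of Theorem B

Let $\mathfrak q$ be a $G_\mu$-invariant positive polarization of $\mu$. It contains $\mathfrak g_\mu$ and has dimension $(d+\dim\mathfrak g_\mu)/2$. There are three cases.

*Suppose $\mu=0$.* Take $L=\mathfrak q=\mathfrak g_{\mathbb C}$. This also proves item 4.

*Suppose $\mu|_{\mathfrak g_\mu}\ne0$.* Every $a\cdot\mu$ vanishes on $\mathfrak g_\mu$. So $\mathfrak k=\mathfrak g_\mu\cap\ker\mu$ and $K\subset G_\mu$. The constant family
$$L=(\mathfrak q\cap\ker\mu)\oplus\mathbb C\mu$$
is $K$-invariant and isotropic of dimension $(d+1+\kappa)/2$. It satisfies (P1)–(P3).

*Suppose $\mu\neq0$ and $\mu|_{\mathfrak g_\mu}=0$.* Since $\mathfrak g\cdot\mu$ is the annihilator of $\mathfrak g_\mu$, there is $\delta\in\mathfrak g$ with $\delta\cdot\mu=\mu$. Then $\mu(\delta)=-\mu([\delta,\delta])=0$. So $\mathfrak k=\mathfrak g_\mu\oplus\mathbb R\delta$ and $K=\exp(\mathbb R\delta)(K\cap G_\mu)$. For $\nu=e^t\mu$ put
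$$L_\nu=(\operatorname{Ad}_{\exp t\delta}\mathfrak q\oplus0)+\mathbb C(\delta,\nu).$$
This family is $K$-equivariant. It satisfies (P1) and (P2) because $(\delta,\nu)\in R_\nu$. It satisfies (P3) because $\mathfrak q$ is a subalgebra and the section $(\delta,\nu)$ commutes with each section $(\operatorname{Ad}_{\exp t\delta}b,0)$.

In item 3, $\mu$ is dual under the Killing form to an element $e$ with $\operatorname{ad}e$ diagonalizable over $\mathbb R$. Take for $\mathfrak q$ the complexified sum of the eigenspaces with nonnegative eigenvalue.

For items 1 and 2, call a linear group *conformal* if it acts on each composition factor by similarities of a Euclidean norm. This property passes to subgroups and to invariant subquotients.

The group $\operatorname{Ad}G$ is conformal if $G$ is compact. It is also conformal in item 2. Indeed, on an irreducible module the radical of $\mathfrak g$ acts by operators commuting with $\mathfrak g$, and by Schur's lemma these lie in a field $\mathbb R$ or $\mathbb C$. The Levi subgroup acts through a compact group commuting with that field.

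The next lemma, with $\Lambda=\operatorname{Ad}G_\mu$, therefore finishes the proof. It is a version of the classical Auslander–Kostant induction [AK], included for completeness.

**Lemma 3.** *Let $\Lambda\subset\operatorname{Aut}\mathfrak g$ fix $\mu$. Suppose that $\Lambda$ and the inner automorphisms generate a conformal group. Then $\mu$ has a $\Lambda$-invariant positive polarization.*

*Proof.* We use induction on $\dim\mathfrak g$. Here "ideal" means $\Lambda$-invariant ideal, and $\perp$ refers to $\mu([\cdot,\cdot])$. The hypothesis passes to $\Lambda$-invariant subalgebras. By the Jacobi identity, $\mathfrak a^\perp$ is such a subalgebra for every ideal $\mathfrak a$.

If $\ker\mu$ contains a nonzero ideal, pass to the quotient. Assume from now on that it does not. Then $\mu$ is injective on the centre $\mathfrak z$.

Suppose there is a noncentral abelian ideal $\mathfrak a$. Then $\mu([\mathfrak g,\mathfrak a])\ne0$, so $\mathfrak a^\perp\neq\mathfrak g$. Also $(\mathfrak a^\perp)^\perp=\mathfrak a+\mathfrak g_\mu\subset\mathfrak a^\perp$. Hence a polarization in $\mathfrak a^\perp$ is one in $\mathfrak g$, and induction applies. Assume from now on that all abelian ideals are central.

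If the nilradical equals $\mathfrak z$, then $\mathfrak g$ is reductive. The inner automorphisms act on each simple factor by similarities of determinant one, so $[\mathfrak g,\mathfrak g]$ is compact. On it write $\mu=\langle e,\cdot\rangle$, where $\langle\,,\rangle$ is minus the Killing form. If $[e,a]=i\lambda a$, then
$$i\mu([a,\bar a])=-\lambda\langle a,\bar a\rangle.\tag{5}$$
The sum of the eigenspaces with $\lambda\le0$ is the required polarization.

Otherwise, let $\mathfrak a$ be the second centre of the nilradical. The centres of the nilradical and of $\mathfrak a$ are abelian ideals, so both equal $\mathfrak z$. Thus $\mathfrak a=V\oplus\mathfrak z$ is a Heisenberg algebra, where $V=\mathfrak a\cap\ker\mu$ is nonzero and symplectic. With $\mathfrak g_1=\mathfrak a^\perp$ we have $\mathfrak g=\mathfrak g_1\oplus V$ and $[\mathfrak g_1,V]\subset V$.

The group $\Gamma$ generated by $\Lambda$ and $\exp\operatorname{ad}\mathfrak g_1$ acts symplectically on $V$. It has no nonzero invariant isotropic subspace $V'$, since $V'\oplus\mathfrak z$ would be a noncentral abelian ideal. So $V$ is a direct sum of irreducible symplectic subspaces. On each of them $\Gamma$ acts by volume-preserving similarities, hence by isometries.

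It follows that $\Gamma$ has compact closure in $Sp(V)$. It therefore preserves a positive Lagrangian $V^+\subset V_{\mathbb C}$. If $\mathfrak q_1$ is the polarization in $\mathfrak g_1$ given by induction, then $\mathfrak q_1\oplus V^+$ is the required one. ∎

## 6. Proof of Theorem C

A morphism satisfies $\Phi'\circ f=\Phi$, so formula (1) defines a rule. Conversely, fix a rule, and now let $\mathcal F_Z$ denote the inverse image of its $\mathcal F_M$. This bundle is involutive, $K$-invariant and maximal isotropic in $T_{\mathbb C}Z$. For an invariant Sasakian submanifold $N\subset N'$, functoriality and maximality give
$$\mathcal F_Z=\mathcal F_{Z'}\cap T_{\mathbb C}Z.\tag{6}$$

We may work with germs. A Sasakian germ with a free infinitesimal $\mathfrak g$-action by automorphisms extends by translation to an object $G\times\Sigma$, where $\Sigma$ is a small transversal. Equivariant germs of maps extend by $f(gs)=gf(s)$. So the rule is defined on such germs and satisfies (6) for them.

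Call $x\in Z$ *generic* if no nonzero $a\in\mathfrak g_{\mathbb C}$ has $a_N(x)\in\mathcal F$. This is an open condition, equivalent to the surjectivity of $d\Phi:\mathcal F_x\to\mathfrak g_{\mathbb C}^*$. At generic points put
$$W=\mathcal F\cap\ker d\Phi,\qquad \mathcal E=T_{\mathbb C}Z\cap W^\omega=T_{\mathbb C}Z\cap(\mathcal F\oplus\mathfrak g_{\mathbb C}x).$$
For $v\in\mathcal E$ let $\tau(v)=(a,d\Phi(v))$, where $a$ is the unique element with $v-a_N\in\mathcal F$. The map $\tau:\mathcal E_x\to A_{\mathbb C}$ is onto, with kernel $W_x$. By (3), $\omega|_{\mathcal E}=\tau^*\Omega$.

### Step 1. At generic points, $W\subset\mathcal F_Z$.

Embed $N$ in $N\times\mathbb C^2$, with contact form $\eta+\sum(x_jdy_j-y_jdx_j)$ and trivial action on $\mathbb C^2$. By (6), we may thus assume $n-d\ge2$.

Let $X$ be the local Kähler quotient of $N$ by the Reeb flow. Near a generic point $x$, the complexified action defines a holomorphic foliation of $X$ with leaves of complex dimension $d$. Write $D_x=P\oplus Q$, where $P$ corresponds to the tangent space of the leaf and $Q$ is its orthogonal complement. Then $Q\subset T_xZ$ and $W_x=Q^{0,1}\oplus\mathbb C\xi$. The contact hyperplane of $M$ at $[x]$ is the $\omega$-orthogonal sum
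$$P_M\oplus Q,\qquad P_M=(P\cap T_xZ)/\mathfrak kx .$$

For each complex subspace $Q'\subset Q$, there is a germ of a complex submanifold of $X$ that is a union of leaves and has tangent space $P\oplus Q'$. Its preimage in $N$ is an invariant Sasakian submanifold, whose reduction has contact hyperplane $P_M\oplus Q'$. By functoriality, the reduced complex structure $I_M$ preserves $P_M\oplus Q'$.

In particular $I_M$ preserves $P_M$. It therefore preserves the $\omega$-orthogonal complement $Q$, and hence every $Q'$.

Thus $I_Mv=c(v)v$ with $c(v)\in\mathbb C$ for each nonzero $v\in Q$. Additivity gives $c(v)=c(v+v')=c(v')$ whenever $v,v'$ are independent over $\mathbb C$. Since $\dim_{\mathbb C}Q\ge2$, the function $c$ is constant. So $I_M=\pm I$ on $Q$, and positivity forces the plus sign. This proves Step 1.

Since $\mathcal F_Z$ is isotropic, we get $W\subset\mathcal F_Z\subset\mathcal E$. Hence at each generic point
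$$(\mathcal F_Z)_x=\tau^{-1}L(x)$$
for a maximal isotropic subspace $L(x)\subset A_{\mathbb C}$. By functoriality and maximality, $L(x)$ does not change on passing to an invariant Sasakian submanifold through $x$.

### Step 2. $L(x)$ depends only on $\nu=\Phi(x)$, and not on $N$.

Taking $Q'=0$ above, we may assume $n=d$. Then $\mathfrak g_{\mathbb C}$ acts locally simply transitively on $X$. So $X$ is the germ $X_0$ at $1$ of a complex Lie group with Lie algebra $\mathfrak g_{\mathbb C}$, with $\mathfrak g$ acting by left translations. Write its points as $\exp(s)\exp(iy)$ with $s,y\in\mathfrak g$. The invariant functions are the functions of $y$.

*A normal form.* The field $\xi$ commutes with the action and is not tangent to the orbits. So there is an invariant function $\theta$ with $\xi\theta=1$. Then $N=X_0\times\mathbb R$ and $\eta=d\theta+\lambda$, where $\lambda$ is an invariant form on $X_0$.

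Write uniquely $\lambda=\gamma-\beta\circ I$, with invariant forms $\gamma,\beta$ that vanish on the $\mathfrak g$-orbits. Then $\beta(Ia_X)=-\Phi(a)$. Since $[Ia_X,Ib_X]=-[a_X,b_X]$ is tangent to the orbits,
$$d\beta(Ia_X,Ib_X)=-\omega(Ia_X,b_X)+\omega(Ib_X,a_X)=0 .$$
As $d\beta$ is basic, it vanishes. So $\beta=d\rho$ with $\rho$ invariant.

Put $d^c\rho=-d\rho\circ I$. The form $d\gamma=\omega-dd^c\rho$ is basic and of type $(1,1)$, so it vanishes too. Absorbing a primitive of $\gamma$ into $\theta$, we obtain
$$\eta=d\theta+d^c\rho,\qquad \rho(y)=-\nu(y)+O(|y|^2).$$
Conversely, for every $\nu\in\ell$ and all large $C$, the potential
$$\rho=-\nu(y)+C|y|^2\tag{7}$$
is strictly plurisubharmonic at $1$, because $\{y=0\}$ is totally real. It gives a generic point with momentum $\nu$.

*Interpolation.* Let $\rho_0,\rho_1$ be two potentials in normal form with the same $\nu$. Choose a smooth $\chi:\mathbb C\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. On $X_0\times\mathbb C$ put
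$$\rho=\rho_0+\chi(w)(\rho_1-\rho_0)+|w|^2 .$$
Since $\rho_1-\rho_0=O(|y|^2)$, along $y=0$ we have
$$dd^c\rho=(1-\chi)\,dd^c\rho_0+\chi\, dd^c\rho_1+dd^c|w|^2>0 .$$
So $d\theta+d^c\rho$ defines a Sasakian structure near the surface formed by the points $x_w=(1,w,0)\in X_0\times\mathbb C\times\mathbb R$. These points are generic and have momentum $\nu$. Along this surface, $\partial_{\bar w}$ therefore lies in $W$.

Extend $\partial_{\bar w}$ locally to a section $t$ of $W$ over $Z$. For any section $v$ of $\mathcal F_Z$, Step 1 gives $[t,v]\in\mathcal F_Z$. Lemma 2 gives $\tau[t,v]=t(\tau v)$. Hence $\partial_{\bar w}$ preserves the sections of the family $L(x_w)$. This says that $w\mapsto L(x_w)$ is a holomorphic map from $\mathbb C$ to a Grassmannian.

The slices $w=\text{const}$ are invariant Sasakian submanifolds. They are the germ defined by $\rho_0$ for $w$ near $0$, and the germ defined by $\rho_1$ for $w$ near $1$. So the holomorphic map is constant near $0$, and hence everywhere. Thus $\rho_0$ and $\rho_1$ give the same subspace, which we call $L_\nu$.

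### Step 3. The family $L_\nu$ is a positive polarization.

It is smooth because $\Phi:Z\to\ell$ is a submersion at generic points. It is $K$-equivariant because $\mathcal F_Z$ and $\tau$ are. Sections of $L$ lift through $\tau$ to sections of $\mathcal F_Z$, so Lemma 2 gives (P3).

For (P1), suppose that $\mu\neq0$ and $L_\nu\subset\mathfrak g_{\mathbb C}\oplus0$. The hyperplane $\mathfrak g\oplus0$ then contains $R_\nu$. Its orthogonal space is therefore strictly larger than $R_\nu$, and it lies in $L_\nu$. By (2), there is a real $a\notin\mathfrak k$ with $(a,a\cdot\nu)\in L_\nu$. At a generic point $x$ over $\nu$, this pair is $\tau(a_N(x))$. So $a_N(x)$ is a real vector in $\mathcal F_Z$. By (S) on $M$, it lies in $\mathbb R\xi\oplus\mathfrak kx$. This contradicts genericity.

For (P2), let $u=(a,\alpha)\in L_\nu$ and use the model (7). At the base point, $\omega=\omega_0+C\omega_1$, where $\omega_0,\omega_1$ are independent of $C$ and $\omega_1>0$. We have $u=\tau(t+a_N)$, where $t\in T_1^{0,1}X_0$ solves
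$$\omega(t,b_X)=(\alpha-a\cdot\nu)(b)\quad\text{for all }b\in\mathfrak g_{\mathbb C}.$$
As $C\to\infty$ we get $t=O(1/C)$, and so $h(t)=O(1/C)$. By (4),
$$0\le h(t+a_N)=O(1/C)+i\,\Omega_\nu(u,\bar u).$$
Letting $C\to\infty$ gives (P2).

### Step 4. The rule is given by (1) everywhere.

The given rule and the rule defined by $L$ agree at all generic points. Let $x\in Z$ be arbitrary. By (6) and the continuity of both bundles, it suffices to embed the germ at $x$ in a germ $N'$ in which $x$ is a limit of points of $Z'$ where the rules agree.

*Suppose first that $\xi(x)\notin\mathfrak gx$.* As before, $N=X\times\mathbb R$ locally, with $\mathfrak g$ acting freely on $X$ and trivially on $\mathbb R$. Write $X=G\times\Sigma$ near the base point. By Ado's theorem, embed $\mathfrak g_{\mathbb C}$ in a matrix algebra $V$, and let it act on $V$ by left multiplication.

For $g$ near $1$, the function $\psi(g,s,B)=|g^{-1}B|^2$ on $X\times V$ is well defined and invariant under the diagonal action. Along $B=0$, the form $dd^c\psi$ is semipositive, and it is positive on $V$. So $\eta+d^c\psi$ makes $N'=N\times V$ Sasakian near $(x,0)$, with $N\times0$ as an invariant Sasakian submanifold.

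The moment map of $N'$ is $\Phi+O(|B|^2)$. Hence $Z'\to V$ is a submersion at $(x,0)$, and $(x,0)$ is a limit of points of $Z'$ with $B$ invertible. These points are generic, since $aB=0$ implies $a=0$. So the rules agree at $x$.

*In general,* let $C(N)$ be the Kähler cone of $N$, without its vertex. Let $N'=\{r^2+|w|^2=1\}$ be the link of the Kähler cone $C(N)\times\mathbb C$, with $G$ acting trivially on $\mathbb C$. Then $N'=N\times\{|w|<1\}$ contains $N\times0$ as an invariant Sasakian submanifold. Its moment map is $(1-|w|^2)\Phi$, so $Z'=Z\times\{|w|<1\}$. Its Reeb field rotates $w$, so it is not tangent to the orbits where $w\neq0$. The previous case applies at those points, and they accumulate at $(x,0)$.

Thus every rule comes from a positive polarization. The polarization is unique, because $L_\nu=\tau(\mathcal F_Z)$ at the base point of the model (7). ∎

## 7. Two examples

**Example 1: the projected metric fails.** Let $SU(2)$ act by left multiplication on the unit sphere $S^7$ of complex $2\times2$ matrices $B$, with rows $r_1,r_2$. Up to a constant, the moment map is the traceless part of $BB^*$. For a suitable $\mu\ne0$, the connected group $K$ is trivial and
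$$M=Z=\{B\in S^7:\ \langle r_1,r_2\rangle=0,\ |r_1|>|r_2|\}.$$
All hypotheses of [DO, Theorem 2.1] hold; transversality follows from Lemma 1. Take
$$B=\begin{pmatrix}a&0\\0&b\end{pmatrix},\qquad v=\begin{pmatrix}0&a\\-b&0\end{pmatrix},\qquad a>b>0,\quad a^2+b^2=1.$$
The vector $v$ is tangent to $Z$ and orthogonal to $\xi=iB$. The derivative of $\langle r_1,r_2\rangle$ along $iv$ is $2iab\neq0$, so $iv$ is not tangent to $Z$.

For the induced metric, $\nabla_v\xi$ is the tangential part of $iv$, so $|\nabla_v\xi|<|v|$. A Sasakian metric satisfies $|\nabla_v\xi|=|v|$ for $v\perp\xi$. Hence the induced metric and Reeb field do not form a Sasakian structure.

Theorem A nevertheless makes $(Z,\eta|_Z)$ Sasakian. Every line $\mathbb Cc\subset(\ker\mu)_{\mathbb C}$ with $i\mu([c,\bar c])\geq0$ gives a positive polarization $\mathbb Cc\oplus\mathbb C\mu$. These lines form a closed disc, and by Theorem C they give pairwise distinct rules.

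**Example 2: no rule exists.** Let $G=SO_0(4,1)$, with compact Cartan subalgebra $\mathfrak t$. The roots $\pm\varepsilon_1\pm\varepsilon_2$ are compact, and $\pm\varepsilon_1,\pm\varepsilon_2$ are noncompact. Let $\mu=\langle e,\cdot\rangle$, where $e=(3,1)\in\mathfrak t$ and $\langle\,,\rangle$ is minus the Killing form. Willett's condition holds, and we take for $K$ the circle generated by $(1,-3)$.

The eight root spaces have the distinct nonzero $K$-weights $\pm1,\pm2,\pm3,\pm4$. So if $L$ were a positive polarization, each $L_\nu$ would contain exactly one root space from each opposite pair.

In (5), $\langle a,\bar a\rangle$ is positive for compact roots and negative for noncompact roots. By (P2), every $L_\nu$ would contain $\mathfrak g_{\varepsilon_1}$ and $\mathfrak g_{\varepsilon_2}$, but not their bracket $\mathfrak g_{\varepsilon_1+\varepsilon_2}$. This contradicts (P3). By Theorem C, there is no functorial Sasakian reduction at this $\mu$.
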